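\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bh}{\mathbf h}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\title{Young walls and semi-infinite wedges for Fock representations of quantum toroidal algebras in types D and E}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

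\begin{abstract}
\noindent
We construct the Fock representation of the quantum toroidal algebra in types $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ as a semi-infinite exterior power of a vector representation. In these types Drinfeld's coproduct has poles at the required spectral parameters. We remove them by a change of basis, after which the tensors that are not normally ordered span a submodule. The limit is irreducible and its $q$-character is an explicit positive sum over walls. Outside type $E_8^{(1)}$ the walls index a basis.
\end{abstract}

\tableofcontents

\section{Introduction}

The Fock spaces of Kashiwara--Miwa--Petersen--Yung \cite{KMPY} realise level one representations of a quantum affine algebra as semi-infinite wedges of a level zero module. Their crystals are modelled by Young walls, by work of Kang and Kwon \cite{Ka,KK} in classical types, Laurie \cite{La1} in type $E$, and Han--Jin--Kang--Laurie \cite{HJKL} in types $F_4^{(1)}$ and $E_6^{(2)}$.

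In type $A$ the Fock space has a larger symmetry. Varagnolo--Vasserot \cite{VV} and Saito--Takemura--Uglov \cite{STU} made it a module over the quantum toroidal algebra, and Nagao \cite{Nag} matched it with the $K$-theory of cyclic quiver varieties. Feigin--Jimbo--Miwa--Mukhin \cite{FJMM} built this module directly. They tensor vector representations at spectral parameters in geometric progression, keep the strictly ordered tensors, and pass to the limit. This yields a basis of coloured partitions, and with it the $q$-character.

In types $D$ and $E$ the corresponding toroidal module exists by Nakajima's construction \cite{N1}. The problem of describing it by wedges and Young walls is raised by Laurie in the introduction to \cite{La2}, and there are two obstacles. First, vector representations on Young columns were available only in the types with a minuscule node (see \cite{La2}, and also \cite{Ma} in type $A$), which excludes $E_8^{(1)}$. Second, the coproduct has poles at exactly the parameters one needs, reflecting the fact that the Cartan currents are no longer diagonalisable. The tensor products of \cite{He,La2} are defined on category $\mathcal O$, which does not contain the vector representations.

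We overcome both obstacles.

\begin{thm}\label{main}
Let $U$ be the quantum toroidal algebra of type $D_n^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, with $q$ not a root of unity.
\begin{enumerate}
\item[(a)] There is a vector representation $V$ of $U$, built on columns. Near any point with all $u_k\in q^{\Z}$, the Drinfeld tensor product $V(u_0)\otimes\dots\otimes V(u_{n-1})$ has a basis in which the action has no poles.
\item[(b)] At $u_k=q^{2k}$ the classes that are not normally ordered span a submodule. Call the quotient $\bigwedge^nV$.
\item[(c)] The semi-infinite limit $\cF$ of the $\bigwedge^n V$ is the irreducible $U$-module of highest $\ell$-weight $Y_{0,0}$.
\item[(d)] Outside type $E_8^{(1)}$, $\cF$ has a basis of generalised eigenvectors indexed by walls, and
\[
\chi_q(\cF)=Y_{0,0}\sum_{W}\ \prod_{b\in W}A^{-1}_{i(b),\ \mathrm{ht}(b)+e\cdot\mathrm{col}(b)} .
\]
Here $b$ runs over the blocks added to the ground state, with their colour, height and column, and $e=2,4,6,12$ in the four types. In types $E_6^{(1)}$ and $E_7^{(1)}$ the walls are exactly those of the Fock space crystal of \cite{La1}. In type $E_8^{(1)}$ the formula holds with explicit non-negative multiplicities.
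\end{enumerate}
\end{thm}

The starting point is that a Young column is an equivariant module on a union of $e$ lines in the plane, a union stable under the McKay group. Two columns are normally ordered precisely when they can be glued to a module on the doubled lines. Tensor products come from the variety of all such gluings, and wedges from its open part where no gluing splits.

Several ingredients are borrowed. The operators are a graded form of Nakajima's Hecke correspondences \cite{N1}, written as residues in the manner of Negu\c t \cite{Ne}. The varieties of gluings are modelled on the tensor product varieties of \cite{N2}, and we stratify them as is customary for quiver Grassmannians of extensions \cite{CEFR}. In type $D$, Young walls were first attached to invariant ideals by Gyenge--N\'emethi--Szendr\H oi \cite{GNS}.

Our basis is defined geometrically, and we give no closed formula for its matrix coefficients. We also do not claim that it equals the wedge basis of \cite{KMPY}; see Remark \ref{horizontal}.

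Section \ref{prelim} fixes conventions and verifies the toroidal relations for a universal family of residue operators. Section \ref{vector} constructs the vector representations and compares our columns with those of \cite{La1}. Section \ref{tensor} proves parts (a) and (b), and Section \ref{fock} proves parts (c) and (d).

\section{Preliminaries}\label{prelim}

\subsection{Quantum toroidal algebras}

Fix $q\in\C^\times$, not a root of unity, and a square root $q^{1/2}$. Let $(a_{ij})$ be the affine Cartan matrix, with nodes numbered as in \cite{La1} in type $E$, and write $i\sim j$ if $a_{ij}=-1$. The diagram is a tree, so we may label its nodes even and odd with neighbours of opposite parity.

We take the vertical central element to be $1$. Then $U$ is generated by the coefficients of $x_i^\pm(z)=\sum_{r\in\Z} x^\pm_{i,r}z^{-r}$ and of commuting series $\psi_i^\pm(z)\in U[[z^{\mp1}]]$ with mutually inverse constant terms. With $\delta(z)=\sum_r z^r$, and $\psi_i$ standing for either of $\psi_i^\pm$, the relations are
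\begin{gather}
(z-q^{\pm a_{ij}}w)\,\psi_i(z)x_j^\pm(w)=(q^{\pm a_{ij}}z-w)\,x_j^\pm(w)\psi_i(z),\label{R1}\\
(z-q^{\pm a_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm a_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z),\label{R2}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\delta(z/w)\,\frac{\psi_i^+(z)-\psi_i^-(z)}{q-q^{-1}}.\label{R3}
\end{gather}
In addition $x_i^\pm(z)$ and $x_j^\pm(w)$ commute if $a_{ij}=0$, and for $i\sim j$ and a fixed sign,
\begin{multline}\label{R4}
\Sym_{z_1,z_2}\big(x_i(z_1)x_i(z_2)x_j(w)-(q+q^{-1})x_i(z_1)x_j(w)x_i(z_2)\\+x_j(w)x_i(z_1)x_i(z_2)\big)=0 .
\end{multline}

For a $U$-module $V$, let $V(u)$ be its twist by $z\mapsto z/u$. Drinfeld's coproduct is
\begin{equation}\label{coproduct}
\Delta x^+=x^+\otimes1+\psi\otimes x^+,\quad \Delta x^-=x^-\otimes\psi+1\otimes x^-,\quad\Delta\psi=\psi\otimes\psi .
\end{equation}
On our modules $x_i^\pm(z)$ acts on each vector by a finite sum of derivatives of delta functions, and $\psi_i^\pm(z)$ are the two expansions of one rational function. So \eqref{coproduct} makes sense for generic spectral parameters.

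An $\ell$-weight is a joint generalised eigenvalue of the $\psi_i(z)$, and the $q$-character $\chi_q$ records their multiplicities. Let $Y_{i,d}$ be the $\ell$-weight with $i$th entry $(qz-q^{d-1})/(z-q^d)$ and other entries $1$. Put
\[
A_{i,d}=Y_{i,d}Y_{i,d+2}\prod_{j\sim i}Y_{j,d+1}^{-1}.
\]

\subsection{Equivariant modules on the plane}

Let $\Gamma\subset SL_2(\C)$ be the finite group whose McKay graph is our diagram, with irreducible representations $\rho_i$ and $\rho_0$ trivial. Put $S=\C[x,y]$. An \emph{$S$-module} will always be graded and $\Gamma$-equivariant. We take $\Hom$ and $\Ext$ in this category, write $\langle M,N\rangle$ for the Euler form, and let $M[a]$ be $M$ with degrees raised by $a$.

For $p=(i,d)$ put $M_p=\Hom_\Gamma(\rho_i,M_d)$ and $p+2=(i,d+2)$. The \emph{Hilbert function} of $M$ is $p\mapsto\dim M_p$. Let $s_p$ be the simple module $\rho_i$ in degree $d$. The Koszul complex of $M$ at $p$ is
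\begin{equation}\label{koszul}
M_{i,d-2}\longrightarrow\bigoplus_{j\sim i}M_{j,d-1}\longrightarrow M_{i,d},
\end{equation}
and we write $C_p=M_{i,d}-\sum_{j\sim i}M_{j,d-1}+M_{i,d-2}$ for its class.

Call $M$ \emph{pure} if it is finitely generated and has no non-zero submodule of finite length. Then $M$ has projective dimension at most one, so $\Ext^1(M,-)$ is right exact. Moreover the first map in \eqref{koszul} is injective, the cokernel of the second is dual to $\Hom(M,s_p)$, and the middle cohomology at $p+2$ is $\Ext^1(s_p,M)$.

\subsection{Residue operators}

An \emph{alphabet} $C$ assigns to each $p=(i,d)$ a finite set of variables $\theta$ with integer multiplicities $m_\theta$, empty for almost all $p$. The \emph{value} of such a variable is $\zeta=q^de^\theta$. With $s(u)=u^{1/2}-u^{-1/2}$, put
\[
P_i(z)=\prod_{d}\ \prod_{\theta\text{ at }(i,d)}s(z/\zeta)^{m_\theta},\qquad
y_p(t)=\prod_{\theta\text{ at }p}(t-\theta)^{m_\theta}.
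\]
For $z=q^de^t$, let $\mathsf A(i,z)$ be the alphabet in which $t$ occurs with multiplicity $1$ at $(i,d)$ and $(i,d+2)$, and with multiplicity $-1$ at $(j,d+1)$ for $j\sim i$.

An alphabet also carries integers $n_j$, and subtracting $\mathsf A(j,z)$ raises $n_j$ by one. Put $\sigma_i=(-1)^{\sum_{j\sim i}n_j}$ for even $i$, and $\sigma_i=1$ for odd $i$.

A \emph{test function} $\phi(C)$ is, for each choice of the $n_j$ and of the total multiplicities, a formal power series in the power sums $\sum_{\theta\text{ at }p}m_\theta\theta^r$. Define
\begin{equation}\label{residue}
\begin{split}
(X^-_{i,r}\phi)(C)&=\sigma_i\sum_d\Res_t\ z^r\,\phi(C-\mathsf A(i,z))\,P_i(z)^{-1},\\
(X^+_{i,r}\phi)(C)&=\sigma_i\sum_d\Res_t\ z^r\,\phi(C+\mathsf A(i,z))\,P_i(q^2z).
\end{split}
\end{equation}
Here $z=q^de^t$, and $\Res_t$ is the sum of the residues at the variables of $C$. The results are again test functions. Let $\psi_i(z)$ act by multiplication by $P_i(q^2z)/P_i(z)$.

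\begin{lem}\label{universal}
The transposes $x_{i,r}^\pm$ of $X^\pm_{i,r}$, together with $\psi_i(z)$, satisfy the relations of $U$.
\end{lem}

\begin{proof}
Power sums become algebraically independent as the number of variables grows. So it suffices to apply the relations to evaluation at an alphabet of independent variables with multiplicities $\pm1$. All poles are then simple. If an operator at $(j,w)$ is applied before one at $(i,z)$, the integrand of the second is multiplied by the following factor, apart from the signs $\sigma$.
\[
\begin{array}{c|cc}
\text{first, second}&i=j&i\sim j\\\hline
-,-&s(z/w)s(z/q^2w)&1/s(z/qw)\\
+,+&s(z/w)s(q^2z/w)&1/s(qz/w)\\
-,+&1/s(z/w)s(q^2z/w)&s(qz/w)\\
+,-&1/s(z/w)s(z/q^2w)&s(z/qw)
\end{array}
\]
The factor is $1$ if $a_{ij}=0$. We have $s(u^{-1})=-s(u)$, and for $i\sim j$ the two orders of application differ by one further sign coming from the $\sigma$'s.

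Relations \eqref{R1} and \eqref{R2} follow from the table. The new poles $z=q^{\mp1}w$ in the first two rows are killed by the factor $z-q^{\pm a_{ij}}w$.

In \eqref{R3} the terms in which two different variables are used cancel. The only new poles occur for $i=j$ and $z=w$, since the other apparent pole meets a zero of the original integrand. They contribute $\delta(z/w)\sum_\zeta\delta(\zeta/z)\Res_\zeta\psi_i/s(q^2)$, summed over the poles of $\psi_i$. This is the right side of \eqref{R3}.

For $x^-$, each coefficient of \eqref{R4} is a symmetric factor times the symmetrisation of
\begin{multline*}
(z_1-z_2)(z_1-q^2z_2)\Big[\frac1{(z_1-qw)(z_2-qw)}\\-\frac{q+q^{-1}}{(z_1-qw)(qz_2-w)}+\frac1{(qz_1-w)(qz_2-w)}\Big],
\end{multline*}
or a residue of this symmetrisation when one argument is $q$ times another. There is no term with $z_2=qw=q^2z_1$, as that pole is cancelled. The bracket equals
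\[
(q-q^{-1})\,w\,(q^2z_1-z_2)\big/\textstyle\prod_{a=1,2}(z_a-qw)(qz_a-w).
\]
So the displayed function is antisymmetric in $z_1,z_2$, and its symmetrisation vanishes. For $x^+$ replace $q$ by $q^{-1}$.
\end{proof}

\section{Vector representations}\label{vector}

\subsection{Young columns}

Let $f\in S$ be the reduced equation of a $\Gamma$-orbit in $\PP^1$ of least size $e$. Thus $e=2,4,6,12$ in types $D_n^{(1)},E_6^{(1)},E_7^{(1)},E_8^{(1)}$. Let $\cO$ be obtained from $S$ by inverting all homogeneous elements prime to $f$, and put
\[
\bar S=S/fS,\qquad K=\cO/f\cO .
\]
The stabiliser of a point of the orbit is cyclic of order $|\Gamma|/e\ge4$, and $K_d$ is induced from the $d$th power of a faithful character of it. Hence $K$ is a simple $\cO$-module, and its semi-invariants of given degree and character are unique up to scalar. In particular $\Hom(K,K)=\C$ and $\Hom(K,K[2])=0$.

By Euler's identity $\eta=f_x/y=-f_y/x$ is a unit of $K$. It has degree $e-2$ and the same character as $f$. We identify
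\begin{equation}\label{ident}
f^k\cO/f^{k+1}\cO\cong K[2k],\qquad f^kg\mapsto\eta^kg .
\end{equation}

A \emph{strip} is a module $K[a]$. A \emph{plane} is a free module $Sg$ with $g$ homogeneous and semi-invariant. A \emph{lattice} in a strip or plane $G$ is a finitely generated submodule that equals $G$ in large degrees. Lattices with Hilbert function $h$ form a projective scheme $Z_h(G)$. A \emph{column} is a lattice $L\subset K$, and its \emph{blocks} are the composition factors of $K/L$.

The local cohomology of a column $L'$ is $K/L'$, placed in cohomological degree one, and the canonical module of $S$ is $S[2]$. Graded local duality therefore gives, for every finitely generated $M$,
\begin{equation}\label{duality}
\Ext^1(M,K/L')\cong\Hom(L',M[2])^* .
\end{equation}

Chow groups $A_*$ have complex coefficients. \emph{Tautological classes} are polynomials in the Chern classes of the bundles $M_p$, or equivalently of the $C_p$.

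\begin{lem}\label{smooth}
Each non-empty $Z_h(G)$ is smooth and connected. Its Chow ring is generated by tautological classes and is isomorphic to its cohomology ring. The same holds for products of these varieties.
\end{lem}

\begin{proof}
For lattices $M,M'$ in $G$ we have $\Ext^1(M,G/M')=0$. For a strip this follows from \eqref{duality} and $\Hom(K,K[2])=0$. For $G=S$ the group is a quotient of $\Ext^1(M,S)=\Hom(S,(S/M)[2])^*=0$.

So $Z_h$ is smooth, and $\Hom(M,G/M')$ is a vector bundle on $Z_h\times Z_h$ of rank $\dim Z_h$. Its class is $\sum_pC_p(M)^\vee\otimes(G/M')_p$, and its obvious section vanishes exactly on the diagonal. Thus the class of the diagonal is a sum of products $\alpha\times\beta$ of tautological classes. By Ellingsrud--Str\o mme \cite[Theorem 2.1]{ES}, such a decomposition implies that the $\alpha$ span the Chow ring and that the cycle map is an isomorphism. Connectedness follows in degree zero, and the diagonal of a product decomposes in the same way.
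\end{proof}

In type $D$ every $K_d$ is multiplicity free. In type $E$, inducing characters gives the following constituents of $K_0,K_1,\dots$, which repeat periodically. In type $E_6^{(1)}$ there are two choices of $f$, and we take the one giving the first row.
\[
\begin{array}{l|l}
E_6^{(1)}&04\,|\,25\,|\,46\,|\,35\,|\,14\,|\,23\\
E_7^{(1)}&023\,|\,14\,|\,35\,|\,46\,|\,257\,|\,46\,|\,35\,|\,14\\
E_8^{(1)}&0257\,|\,468\,|\,357\,|\,146\,|\,235\,|\,44\,|\,235\,|\,146\,|\,357\,|\,468
\end{array}
\]
These are the colours of the successive cubes in the column patterns of \cite[\S3.3]{La1}.

\begin{prop}\label{columns}
\begin{enumerate}
\item[(a)] Outside type $E_8^{(1)}$, a column is determined by its Hilbert function.
\item[(b)] In types $E_6^{(1)}$ and $E_7^{(1)}$, columns are the Young columns of \cite{La1}, the ground state sequence for $\Lambda_0$ is $(\eta^k\bar S)_{k\geq0}$, and
\[
H_{\mathrm{aff}}(L'\otimes L)>0\iff L'\not\subset L .
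\]
\item[(c)] In type $E_8^{(1)}$, each non-empty $Z_h(K)$ is a point, except for the projective lines of columns $\lambda+K_{>d}$. Here $d\equiv5\pmod{10}$ and $\lambda$ is a line in $K_{4,d}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because each $K_d$ is multiplicity free. For the rest we use that \eqref{koszul} is a short exact sequence for $K$.

(b) We claim that if $i\sim j$ and $K_{i,d},K_{j,d+1}\neq0$, then the map between them is non-zero. If it vanishes, exactness shows that $K_{i,d}$ is the image of $K_{j,d-1}$. There is then a second neighbour $i'$ of $j$ with $K_{i',d}\ne0$, and $K_{j,d-1}\to K_{i',d}$ vanishes. Repeating this gives an infinite walk without backtracking in a finite tree, which is absurd.

In the patterns of \cite{La1}, blocks in consecutive cubes overlap exactly when their colours are adjacent. So the block sets of columns are the stackings with no gap below a block. These are the Young columns, which form the affine crystal $B_{\mathrm{aff}}$. Comparing the generators $\eta^k$ with the table in \cite[\S5]{La1} identifies the ground state.

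By \cite[\S3.2]{La1}, $H(b\otimes a)$ is the least number of $0$-arrows on a path from $a$ to $b$. Since $\bar S$ contains an invariant of degree $|\Gamma|/e$, every larger number occurs too. Hence $H_{\mathrm{aff}}(L'\otimes L)\le0$ exactly when $B_{\mathrm{aff}}$ has a path from $L$ to $L'$, that is, when $L'\subset L$.

(c) For $d\equiv5$ and $j=2,3,5$ the sequence $0\to K_{j,d-1}\to K_{4,d}\to K_{j,d+1}\to0$ singles out a line $\lambda_j$. If $L_{4,d}$ is any other line $\lambda$, then $L\supset K_{d+1}$ and $L_{d-1}=0$, so $L=\lambda+K_{>d}$. All remaining $Z_h(K)$ are therefore finite, and they are connected by Lemma \ref{smooth}.
\end{proof}

\subsection{The toroidal action}\label{hecke}

Fix a reference lattice in $G$, and let $n_j(M)$ be the total dimension at the node $j$ of the reference lattice minus $M$. The Chern roots of the $C_p$ then form an alphabet.

Let $\cH_p$ be the variety of pairs of lattices $M'\subset M$ with $M/M'\cong s_p$. Let $\pi$ and $\pi'$ be its projections to $M$ and $M'$, and put $t=c_1(M_p/M'_p)$. For $p=(i,d)$ and $z=q^de^t$ we have $C(M')=C(M)-\mathsf A(i,z)$.

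The fibres of $\pi$ and $\pi'$ are the spaces of lines in $\Hom(M,s_p)$ and $\Ext^1(s_p,M')$. By \eqref{koszul}, each of these is the kernel of a map of vector bundles. So either projection presents $\cH_p$ as the zero scheme of a section of a vector bundle on a projective bundle. This gives refined pullbacks $\pi^!$ and $\pi'^!$ \cite[Chapter 6]{Fu}. The projective bundle formula reads
\[
\pi_*(g(t)\pi^!\alpha)=\Res_t\frac{g(t)}{y_p(t)}\,\alpha,\qquad
\pi'_*(g(t)\pi'^!\alpha)=\kappa_p\Res_t g(t)y_{p+2}(t)\,\alpha,
\]
where $\kappa_p=-(-1)^{\operatorname{rank}C_{p+2}}$. Define
\begin{equation}\label{operators}
\begin{split}
x^-_{i,r}\alpha&=\sigma_i\sum_d\pi'_*\Big(z^r\,\frac{y_p(t)}{P_i(z)}\,\pi^!\alpha\Big),\\
x^+_{i,r}\alpha&=\sigma_i\sum_d\kappa_p\,\pi_*\Big(z^r\,\frac{P_i(q^2z)}{y_{p+2}(t)}\,\pi'^!\alpha\Big),
\end{split}
\end{equation}
where $y$, $P$ and $\kappa$ are formed from the lattice on which $\alpha$ lives. Both fractions are invertible power series in $t$ and the Chern classes, because $q$ is not a root of unity. Let $\psi_i(z)$ act by $P_i(q^2z)/P_i(z)$. The projection formula gives
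\begin{equation}\label{adjoint}
\int\phi\cdot x^\pm_{i,r}\alpha=\int(X^\pm_{i,r}\phi)\cdot\alpha
\end{equation}
for all test functions $\phi$. By Lemma \ref{smooth} a class is determined by these integrals, so Lemma \ref{universal} proves the following.

\begin{thm}\label{action}
For every strip or plane $G$, the operators above make
\[
\mathbb M(G)=\bigoplus_hA_*(Z_h(G))
\]
a $U$-module. Its summands are its $\ell$-weight spaces, of $\ell$-weights $\prod_pY_p^{\operatorname{rank}C_p}$.
\end{thm}

Changing the reference lattice only conjugates the action by signs.

\begin{defn}
The \emph{vector representation} is $V=\mathbb M(K)$, so that $\mathbb M(K[a])=V(q^a)$. The \emph{Fock representation} is $\cF=\mathbb M(S)$.
\end{defn}

In types $E_6^{(1)}$ and $E_7^{(1)}$ this gives the expected formula $x_i^-(z)v_L=\pm\delta(q^d/z)v_{\tilde f_iL}$, where $d$ is the degree of the added block. In type $E_8^{(1)}$ each projective line in Proposition \ref{columns}(c) gives a two-dimensional $\ell$-weight space on which the Cartan currents are not diagonalisable.

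\section{Tensor products and exterior powers}\label{tensor}

\subsection{Removing the poles}

Let $G_0,\dots,G_{n-1}$ be strips, and let $G_n$ be a strip or a plane. Choose a homogeneous semi-invariant generator $g_k$ of each $G_k\otimes_S\cO$.

For $k<l$, the $\cO$-module $(G_l\otimes\cO)/f$ has at most one semi-invariant, up to scalar, with the degree and character of $fg_k$. When it exists, lift it to a semi-invariant $c_{kl}g_l$ with $c_{kl}\in\cO$, and introduce a coordinate $\xi_{kl}$. Let $X$ be the affine space with these coordinates, and $X_k$ its factor with first index $k$. For $\xi\in X$, let $F_\xi$ be the $\cO$-module with generators $g_0,\dots,g_n$ and relations
\[
fg_k=\sum_{l>k}\xi_{kl}c_{kl}g_l\qquad\text{for each strip }G_k .
\]
The submodules $F^{\ge k}$ generated by $g_k,\dots,g_n$ filter $F_\xi$ with quotients $G_k\otimes\cO$.

A \emph{lattice} in $F_\xi$ is a finitely generated $S$-submodule $M$ such that, for each $k$, the image $M_k$ of $M\cap F^{\geq k}$ in $G_k\otimes\cO$ is a lattice in $G_k$. (From now on a subscript $k$ refers to this image, and not to a degree.)

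The pairs $(\xi,M)$ with Hilbert function $h$ form a variety $\cY_h$, projective over $X$. If $G_n$ is a strip this is clear, since the graded pieces of $F_\xi$ are vector bundles on $X$. If $G_n$ is a plane, then $M$ lies in $E_\xi=\{m:f^nm\in G_n\}$, and equals it beyond a degree depending only on $h$. The pieces of $E_\xi$ of degree at least $\deg g_n$ are vector bundles on $X$. The lower pieces of $M$ embed in these after multiplication by a power of an invariant prime to $f$. So $\cY_h$ is again closed in a product of Grassmann bundles.

The torus $T=(\C^\times)^{n+1}$ acts on $\cY=\bigsqcup\cY_h$ by scaling the $g_k$, with weights $\ep_k$. Its fixed points have $\xi=0$ and $M=\bigoplus M_k$. The components of the fixed locus are thus
\[
Z_\bh=Z_{h_0}(G_0)\times\dots\times Z_{h_n}(G_n),\qquad\bh=(h_0,\dots,h_n).
\]
Let $\cY_\bh$ be the set where each $M_k$ has Hilbert function $h_k$. The numbers $\dim(M\cap F^{\ge k})_p$ are upper semicontinuous. So the finitely many strata $\cY_\bh\subset\cY_h$ can be ordered with every initial union closed.

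\begin{lem}\label{strata}
The map $\cY_\bh\to Z_\bh$ is a tower of $T$-equivariant vector bundles.
\end{lem}

\begin{proof}
We add one factor at a time, starting from $G_n$. Suppose that $F'=F^{\ge k+1}$, $M'=M\cap F'$ and $L=M_k$ are given. Choose a projective resolution $Q^1\to Q^0$ of $L$, and lift $Q^0\to L$ to the free module $\cO g_k$. Then $Q^1$ lands in $f\cO g_k$, which the defining relation maps to $F'$, linearly in the coordinates of $X_k$.

The possible $M\cap F^{\geq k}$ correspond to the maps $Q^0\to F'/M'$ whose restriction to $Q^1$ cancels this one. Together with the choice of a point of $X_k$, they form a vector space $\mathcal V$ in an exact sequence
\begin{equation}\label{fibre}
0\to\Hom(L,F'/M')\to\mathcal V\to X_k\to\Ext^1(L,F'/M').
\end{equation}
The last map factors through $\Ext^1(L,F')$, which is the part of $F'/fF'$ with the degree and character of $fg_k$. The $c_{kl}g_l$ span this space, and $\Ext^1(L,-)$ is right exact. So the last map is onto, and
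\[
\dim\mathcal V=\dim X_k+\langle L,F'\rangle-\langle L,M'\rangle .
\]
This is constant, so the kernels $\mathcal V$ form a vector bundle.
\end{proof}

Put $R=\C[[\ep_0,\dots,\ep_n]]$ and $\cT=\bigoplus_hA_*^T(\cY_h)\otimes_{\C[\ep]}R$. The construction \eqref{operators} uses only the complexes \eqref{koszul}, so it defines $R$-linear operators on $\cT$. We use the sum of the reference Hilbert functions of the factors. The correspondences do not change $\xi$. Hence the operators commute with pushforward from, and restriction to, the preimages of $T$-stable closed and open subsets of $X$.

For a subvariety $W\subset Z_\bh$, let $\widetilde W$ be the closure in $\cY$ of its preimage in $\cY_\bh$.

\begin{thm}\label{poles}
The operators make $\cT$ a $U$-module. It is free over $R$, with a basis of classes $[\widetilde W]$, where the $[W]$ run over bases of the $A_*(Z_\bh)$. Over the fraction field of $R$ it is isomorphic to the Drinfeld tensor product
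\[
\mathbb M(G_0)(e^{\ep_0})\otimes\dots\otimes\mathbb M(G_n)(e^{\ep_n}).
\]
\end{thm}

\begin{proof}
The classes $[\widetilde W]$ span $\cT$, by Lemma \ref{strata} and excision. By the localisation theorem \cite[\S2.3]{Br}, pushforward from the fixed locus becomes an isomorphism over the fraction field. Comparing ranks shows that these classes are a basis, and that $\cT$ embeds in its localisation $\bigoplus_\bh A_*(Z_\bh)\otimes\operatorname{Frac}R$.

On $Z_\bh$ the alphabet is the sum of the alphabets $C^{(k)}$ of the factors, with the variables of $C^{(k)}$ shifted by $\ep_k$. A polynomial can have arbitrary Taylor expansions, to any finite order, at the distinct points $\ep_k$. So over $\operatorname{Frac}R$ the test functions produce the rank and Chern classes of each $C_p^{(k)}$ separately. By Lemma \ref{smooth}, a localised class is therefore determined by its integrals against test functions. Formula \eqref{adjoint} holds for classes on the complete varieties $Z_\bh$, so Lemma \ref{universal} gives the relations.

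Now split each residue in \eqref{residue} into the contributions near $t=\ep_k$. This gives
\[
x_i^-(z)=\sum_kx_i^{-(k)}(z)\prod_{l\ne k}\frac{\sigma_i^{(l)}}{P_i^{(l)}(z)},\qquad
x_i^+(z)=\sum_kx_i^{+(k)}(z)\prod_{l\ne k}\sigma_i^{(l)}P_i^{(l)}(q^2z),
\]
where a superscript indicates the factor. Let $\mathring P_i^{(k)}$ be the function $P_i$ of the reference lattice in $G_k$. Let $B^{(k)}$ be the alphabet of Chern roots of the reference lattice minus $M_k$. For $k<l$ define an invertible localised class
\[
D_{kl}=(-1)^{\sum_{i\text{ even},\,j\sim i}n_i^{(k)}n_j^{(l)}}\prod_{(i,\zeta)\in B^{(k)}}P_i^{(l)}(q^2\zeta)\prod_{(i,\zeta)\in B^{(l)}}\mathring P_i^{(k)}(\zeta),
\]
the products being taken with multiplicity.

Adding $(i,z)$ to $B^{(k)}$ multiplies $D_{kl}$ by $\sigma_i^{(l)}P_i^{(l)}(q^2z)$. Adding it to $B^{(l)}$ multiplies $D_{kl}$ by $\sigma_i^{(k)}P_i^{(k)}(z)$, as one sees from $s(u^{-1})=-s(u)$. Conjugation by $\prod_{k<l}D_{kl}$ therefore turns the operators into
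\[
\sum_kx_i^{-(k)}(z)\prod_{l>k}\psi_i^{(l)}(z)\qquad\text{and}\qquad\sum_kx_i^{+(k)}(z)\prod_{l<k}\psi_i^{(l)}(z).
\]
This is the iterate of \eqref{coproduct}.
\end{proof}

This proves Theorem \ref{main}(a). We denote the specialisation $\cT/(\ep_0,\dots,\ep_n)\cT$ by $\mathbb M(G_0)*\dots*\mathbb M(G_n)$. When all factors are strips and the type is not $E_8^{(1)}$, each $Z_\bh$ is a point. The specialisation then has a canonical basis $v_{L_0}\otimes\dots\otimes v_{L_n}$ given by the closures of the strata.

\subsection{Exterior powers}\label{wedge}

Now take $G_k=f^k\cO/f^{k+1}\cO$ for $k<n$, and let $G_n$ be either $f^n\cO/f^{n+1}\cO$ or the plane $f^nS$. Take $g_k=f^k$ and $c_{k,k+1}=1$, and write $\xi_k=\xi_{k,k+1}$. By \eqref{ident} the strips give the modules $V(q^{2k})$. As reference lattices we use $f^kS/f^{k+1}S$ and $f^nS$.

A lattice $M$ has columns $L_0,\dots,L_n\subset K$, where $L_k[2k]$ is the image of $M_k$ in $f^k\cO/f^{k+1}\cO$. We call it \emph{normally ordered at $k$} if $L_{k+1}\not\subset L_k$. This is an open condition on $Z_\bh$.

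\begin{lem}\label{ordering}
On the fibre $\mathcal V$ at the $k$th step of the tower in Lemma \ref{strata}, the linear function $\xi_k$ is non-zero if and only if $L_{k+1}\not\subset L_k$.
\end{lem}

\begin{proof}
Let $F''$ be the kernel of $F'\to K[2k+2]$. The coordinates $\xi_{kl}$ with $l\ge k+2$ span the image of $\Ext^1(L,F'')$ in $\Ext^1(L,F')$. By right exactness, the quotient of $\Ext^1(L,F'/M')$ by their span is
\[
\Ext^1\big(L_k[2k],(K/L_{k+1})[2k+2]\big)\cong\Hom(L_{k+1},L_k)^*,
\]
where we have used \eqref{duality}. This quotient is spanned by the image of the $\xi_k$-direction. By \eqref{fibre}, $\xi_k$ can be non-zero on $\mathcal V$ exactly when the quotient vanishes. Finally, every map $L_{k+1}\to L_k$ extends to an endomorphism of $K$, and so is a scalar.
\end{proof}

Let $N_k$ be the span of the classes $[\widetilde W]$ in the specialisation, taken over all subvarieties $W\subset Z_\bh$ along which $L_{k+1}\subset L_k$.

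\begin{thm}\label{relations}
The subspace $N_k$ is the image of $A^T_*(\mathcal D)$, where $\mathcal D=\{\xi_k=0\}\subset\cY$. In particular it is a $U$-submodule.
\end{thm}

\begin{proof}
By Lemma \ref{ordering} these $\widetilde W$ lie in $\mathcal D$. For the converse we use induction along the ordering of the strata.

Let $\Omega\subset Z_\bh$ be the closed set where $L_{k+1}\subset L_k$. Then $\mathcal D\cap\cY_\bh$ is a tower of vector bundles over $\Omega$, and also over $Z_\bh\setminus\Omega$. So modulo earlier strata, $A_*^T(\mathcal D)$ is generated by two kinds of cycle. The first are the $\widetilde W$ with $W\subset\Omega$. The second are the closures $H_W$ of the part of $\mathcal D\cap\cY_\bh$ over $W\setminus\Omega$, for $W\not\subset\Omega$.

In the second case consider the divisor of the semi-invariant function $\xi_k$ on $\widetilde W$. Its class is $\pm(\ep_k-\ep_{k+1})[\widetilde W]$, which specialises to zero. The divisor is the sum of $H_W$ and of cycles in $\mathcal D$ that lie over $\Omega$ or in earlier strata. Hence $[H_W]$ specialises into $N_k$.
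\end{proof}

\begin{defn}
The $n$th \emph{exterior power} of $V$ is
\[
\textstyle\bigwedge^nV=\big(V*V(q^2)*\dots*V(q^{2n-2})\big)\big/(N_0+\dots+N_{n-2}).
\]
\end{defn}

This proves Theorem \ref{main}(b). Outside type $E_8^{(1)}$ the submodule $N_k$ is spanned by basis vectors. So $\bigwedge^nV$ then has the basis
\[
v_{L_0}\wedge\dots\wedge v_{L_{n-1}},\qquad L_{k+1}\not\subset L_k\ \text{ for all }k .
\]

\section{Fock space representations}\label{fock}

\subsection{The semi-infinite limit}

Write $Z_h=Z_h(S)$. Its points are the homogeneous $\Gamma$-stable ideals with Hilbert function $h$, and we put $\cF_h=A_*(Z_h)$. The next statement is the analogue for our operators of a result in \cite{N1}, and we include its short proof.

\begin{prop}\label{simple}
The $U$-module $\cF$ is irreducible, of highest $\ell$-weight $Y_{0,0}$.
\end{prop}

\begin{proof}
A submodule is the sum of its intersections with the $\cF_h$. Taking linear combinations of the coefficients of $\log\psi_i(z)$ shows that it is stable under tautological classes. Doing the same with the $x^\pm_{i,r}$ shows that it is stable under $\pi'_*(g\,\pi^!(-))$ and $\pi_*(g\,\pi'^!(-))$, for every tautological class $g$ on $\cH_p$.

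Let $I'\in Z_h$ be a proper ideal, and choose $p$ of maximal degree with $(S/I')_p\ne0$. This choice depends only on $h$. As $I'$ has no generators at $p+2$, the map $\pi':\cH_p\to Z_h$ is a projective bundle and $\pi'^!$ is the ordinary pullback. Let $Z_{h'}$ be the target of $\pi$.

If $0\neq\alpha\in\cF_h$, then Lemma \ref{smooth} provides $g$ with $\int g\,\pi'^*\alpha\ne0$, so that $\pi_*(g\,\pi'^*\alpha)\neq0$. By induction on the colength, every non-zero submodule contains the class of the ideal $S$.

Next, $\dim Z_h=1-\langle I',I'\rangle$. So both the irreducible variety $\cH_p$ and the class $\pi^![Z_{h'}]$ have dimension $-\langle I,I'\rangle$, for $(I'\subset I)\in\cH_p$. Hence $\pi^![Z_{h'}]$ is a positive multiple of $[\cH_p]$, and the classes $\pi'_*(g\,\pi^![Z_{h'}])$ span $\cF_h$. By induction, the class of $S$ generates $\cF$. Its $\ell$-weight is $Y_{0,0}$, and it is killed by all $x^+_{i,r}$.
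\end{proof}

Put $\cF^{(n)}=\mathbb M(f^nS)$, and let $P_i^{\mathrm{vac}}(z)$ be the function $P_i$ of the module $f^nS$. It equals $s(z/q^{ne})$ at the node given by the character of $f^n$, and $1$ at all other nodes. Let $x_p^\pm(z)$ be the summand of $x_i^\pm(z)$ indexed by $p=(i,d)$ in \eqref{operators}.

\begin{thm}\label{limit}
\begin{enumerate}
\item[(a)] For every $n$ there is an isomorphism of $U$-modules
\[
\big(V*V(q^2)*\dots*V(q^{2n-2})*\cF^{(n)}\big)\big/(N_0+\dots+N_{n-1})\cong\cF .
\]
\item[(b)] Wedging with the highest weight vector of $\cF^{(n)}$ defines a linear map $\omega_n:\bigwedge^nV\to\cF$. For $p=(i,d)$ with $d<ne-2$,
\begin{align*}
x^-_p(z)\,\omega_n(v)&=\omega_n\big(P_i^{\mathrm{vac}}(z)^{-1}x_p^-(z)v\big),\\
x^+_p(z)\,\omega_n(v)&=\omega_n\big(P_i^{\mathrm{vac}}(q^2z)\,x_p^+(z)v\big).
\end{align*}
Moreover $\psi_i(z)\omega_n(v)=\omega_n\big(P_i^{\mathrm{vac}}(q^2z)P_i^{\mathrm{vac}}(z)^{-1}\psi_i(z)v\big)$.
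\item[(c)] Given $h$, for all large $n$ the image of $\omega_n$ contains $\cF_h$, and $x_p^\pm(z)$ kills $\cF_h$ unless $d<ne-2$.
\end{enumerate}
\end{thm}

Thus the action on any vector of $\cF$ is computed in a finite exterior power, after renormalising by the scalar factor of the vacuum. This is the sense in which $\cF$ is the semi-infinite wedge of $V$, as in \cite{FJMM}.

\begin{proof}
(a) Take $G_n=f^nS$, and let $\cY^\circ$ be the open set where all $\xi_k\ne0$. By Theorem \ref{relations} and excision, the left side is the specialisation of $A^T_*(\cY^\circ)$.

The torus permutes the values of $(\xi_0,\dots,\xi_{n-1})$ transitively, and the stabiliser is the diagonal, which acts trivially on $\cY$. So this specialisation is the Chow group of the slice $\{\xi_0=\dots=\xi_{n-1}=1\}$.

On the slice we may solve the relations for $g_{n-1},\dots,g_0$ in turn. This gives an isomorphism $F_\xi\cong\cO$ with $g_n\mapsto f^n$, polynomial in the remaining coordinates. It sends $F^{\ge k}$ to $f^k\cO$ and lattices to lattices in $S$. Hence
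\begin{equation}\label{slice}
\cY_h\cap\{\xi_0=\dots=\xi_{n-1}=1\}\cong\mathbb A^N\times Z_h
\end{equation}
for some $N$. This identification respects the tautological bundles and the correspondences.

(b) Let $\cY^{\mathrm{vac}}\subset\cY$ be the closed set where $M_n=f^nS$. Let $\cY'$ be the variety built from the $n$ strips alone. Then $M\mapsto B=M/f^nS$ makes $\cY^{\mathrm{vac}}$ a vector bundle over $\cY'$. Indeed, the proof of Lemma \ref{strata} applies with $B$ in place of $L$. The coordinates $\xi_{kn}$ span $\Ext^1(B,f^n\cO)$, as one sees by filtering $B\otimes\cO$ by its strips.

Pullback to $\cY^{\mathrm{vac}}$ followed by pushforward to $\cY$ carries $N_k$ into $N_k$. Together with (a), this defines $\omega_n$.

If $d<ne-2$, the Koszul complexes of $f^nS$ at $p$ and $p+2$ are exact. So those of $M$ and $B$ are quasi-isomorphic. The correspondence $\cH_p$ over $\cY^{\mathrm{vac}}$ is then the pullback of the one over $\cY'$ along either projection, with the same refined pullbacks. The functions $P_i$ for $M$ and $B$ differ by $P_i^{\mathrm{vac}}$, and the formulas follow by base change.

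(c) The ideals in $Z_h$ contain all polynomials beyond a fixed degree. So for large $n$ they contain $f^nS$, and $\cY_h^\circ\subset\cY^{\mathrm{vac}}$. This gives the first claim. For the second, only finitely many $\cH_p$ have points over $Z_h$.
\end{proof}

Proposition \ref{simple} and Theorem \ref{limit} prove Theorem \ref{main}(c).

\subsection{Young walls and the $q$-character}

The $k$th \emph{column} of an ideal $I\in Z_h$ is the image of $I\cap f^kS$ in $K$ under \eqref{ident}.

\begin{defn}
A \emph{wall} is a sequence of columns $(L_k)_{k\ge0}$ with $L_{k+1}\not\subset L_k$ for all $k$, and $L_k=\eta^k\bar S$ for all large $k$.
\end{defn}

By Proposition \ref{columns}(b), in types $E_6^{(1)}$ and $E_7^{(1)}$ the walls are the elements of the crystal $\mathcal Z(\Lambda_0)$ of \cite[\S5]{La1}.

Lemma \ref{ordering} and \eqref{slice} show that the walls are exactly the column sequences of ideals. In particular $L_k\subset\eta^k\bar S$. The \emph{blocks} of a wall are the composition factors of the modules $\eta^k\bar S/L_k$. A factor $s_{i,d}$ in column $k$ has colour $i$ and \emph{height} $d-(e-2)k$, so that every ground state column is generated at height $0$. Its degree in $S/I$ is $d+2k$, which is its height plus $ek$.

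For a sequence $\bh$ of Hilbert functions of columns, let $\mathcal W_\bh$ be the variety of walls of that type. All these walls have the same blocks.

\begin{thm}\label{character}
Writing $\chi$ for the Euler characteristic,
\begin{equation}\label{qchar}
\chi_q(\cF)=Y_{0,0}\sum_\bh\chi(\mathcal W_\bh)\prod_{b\in\bh}A^{-1}_{i(b),\ \mathrm{ht}(b)+e\cdot\mathrm{col}(b)} .
\end{equation}
Outside type $E_8^{(1)}$, every non-empty $\mathcal W_\bh$ is a point. In that case the vectors
\[
v_W=\omega_n(v_{L_0}\wedge\dots\wedge v_{L_{n-1}}),\qquad W=(L_k)_{k\geq0}\text{ a wall},
\]
do not depend on $n\gg0$ and form a basis of $\cF$.
\end{thm}

\begin{proof}
By Lemma \ref{smooth}, $\dim\cF_h=\chi(Z_h)$. Take $n$ so large that $\cY^\circ_h\subset\cY^{\mathrm{vac}}$. By Lemmas \ref{strata} and \ref{ordering}, each stratum of the slice \eqref{slice} is a tower of affine bundles over the corresponding $\mathcal W_\bh$. Hence $\chi(Z_h)=\sum\chi(\mathcal W_\bh)$, summed over the $\bh$ with total Hilbert function $h$. By Theorem \ref{action}, the $\ell$-weight of $\cF_h$ is $Y_{0,0}$ times a factor $A_p^{-1}$ for each composition factor $s_p$ of $S/I$. This proves \eqref{qchar}.

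Outside type $E_8^{(1)}$, Proposition \ref{columns}(a) shows that $\mathcal W_\bh$ has at most one point. By \eqref{slice}, $v_W$ is the class of the closure of the set of ideals with columns $W$, so it is independent of $n$. A wedge whose continuation by the ground state is not a wall is killed by $\omega_n$. So the $v_W$ with Hilbert function $h$ span $\cF_h$, by Theorem \ref{limit}(c). Their number is $\dim\cF_h$, so they are a basis.
\end{proof}

It remains to make the multiplicities explicit in type $E_8^{(1)}$. Call a column of $\bh$ \emph{free} if it varies in a projective line $\lambda+K_{>d}$. By Proposition \ref{columns}(c) all other columns are fixed. Each condition $L_{k+1}\not\subset L_k$ is then of one of three kinds.
\begin{itemize}
\item Both columns are free with the same $d$, and the condition is $\lambda_{k+1}\ne\lambda_k$.
\item One column is free and the other is fixed, and the condition is $\lambda\neq\mu$. This happens when the fixed column has a line $\mu$ at $(4,d)$, and either is $L_{k+1}$ and vanishes below degree $d$, or is $L_k$ and contains $K_{>d}$.
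\item The condition does not depend on the parameters.
\end{itemize}
A \emph{run} is a maximal sequence of free columns linked by conditions of the first kind. Each of its two ends may be constrained by a condition of the second kind.

\begin{prop}\label{E8}
In type $E_8^{(1)}$, $\chi(\mathcal W_\bh)=0$ if a condition of the third kind fails. Otherwise it is the product over the runs of the following numbers. A run of $m$ columns contributes
\begin{itemize}
\item $2$, if neither end is constrained;
\item $1$, if exactly one end is constrained;
\item $1$, if the ends avoid $\mu$ and $\mu'$, and either $\mu=\mu'$ with $m$ odd or $\mu\neq\mu'$ with $m$ even;
\item $0$, in the remaining cases.
\end{itemize}
\end{prop}

\begin{proof}
The variety $\mathcal W_\bh$ is the product of the parameter spaces of the runs. Choose the parameters of a run in order, beginning at a constrained end if there is one. Each ranges over an affine line, except that the first ranges over $\PP^1$ in an unconstrained run. This gives the first two cases.

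With two constraints, call the Euler characteristic $c_m$. Dropping the constraint $\lambda_m\neq\mu'$ gives $c_m+c_{m-1}=1$. Here $c_0$ is $1$ if $\mu\ne\mu'$ and $0$ if $\mu=\mu'$. The last two cases follow.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rmk}\label{horizontal}
Suppose that $q$ is transcendental. The zero modes generate an action of the quantum affine algebra on $\cF$, which is integrable and lies in category $\mathcal O$. Scaling the plane shows that its weight multiplicities are the Euler characteristics of the Hilbert schemes of $[\C^2/\Gamma]$. By Nakajima's formula (recalled in \cite[\S1.2]{GNS}), its character is therefore $\operatorname{ch}V(\Lambda_0)\prod_{k>0}(1-e^{-k\delta})^{-1}$. This is the character of the Fock space of \cite{KMPY,La1}, so the two modules are isomorphic by complete reducibility. We do not know whether some such isomorphism carries the $v_W$ triangularly to the normally ordered wedges of \cite{KMPY}.
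\end{rmk}

\end{document}
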